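# Biregular graphs with three eigenvalues: all non-degenerate limits, and unbounded coherent rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greaves and Yip constructed, for every prime power $q$, a biregular graph with distinct eigenvalues $q^5+q^3+q^2$ and $\pm q^2$. We extend this family to eigenvalues $\pm q^d$ for every $d\ge1$. We use the extension to show that the coherent rank of graphs with three eigenvalues is unbounded, answering a question of the same authors. Our main theorem determines all limiting edge densities of non-bipartite biregular graphs with three eigenvalues in which both degree classes, both degrees and the difference of the degrees are linear in the order. The limits form an explicit two-dimensional region, and every point of it is attained.

## 1. Introduction

Graphs are finite and simple. Let $\mathscr G_3$ be the class of connected graphs with exactly three distinct adjacency eigenvalues $\theta_0>\theta_1>\theta_2$. A graph is *biregular* if it has exactly two degrees $k_1>k_2$. For such a graph, $V_i$ is the set of vertices of degree $k_i$, $N_i=|V_i|$, and $N=N_1+N_2$. We write $p_{ij}$ for the mean entry of the $V_i\times V_j$ block of the adjacency matrix $A$.

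The *coherent closure* of a graph is the smallest matrix algebra that contains $I,J,A$ and is closed under transposition and entrywise multiplication. Its dimension is the *coherent rank*.

### Previous results

Apart from complete bipartite graphs, the known families of biregular graphs in $\mathscr G_3$ are the following.

* Cones over strongly regular graphs (Bridges and Mena [1]; Muzychuk and Klin [11]).
* Van Dam's graphs from symmetric designs, with eigenvalues $q^3,q-1,-q$, and from affine designs, with eigenvalues $q^3+q^2+q,\pm q$ [3].
* The graphs of Greaves and Yip [7]. For each prime power $q$ these have $2q^5+q^4+q^2$ vertices, eigenvalues $q^5+q^3+q^2,\pm q^2$, and coherent rank $12$.

There are also sporadic examples. One is a graph on $156$ vertices with eigenvalues $80,8,-4$, found by computer in [7].

In each of these families, either $N_1=1$ or $k_2/N\to0$, and the coherent rank is bounded. Greaves and Yip [6] asked whether the coherent rank is unbounded on $\mathscr G_3$, and proposed a conjecturally infinite family as a candidate. Van Dam, Ge and Koolen [4] recently proved unboundedness for co-edge-regular graphs with four eigenvalues.

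### New results

Call a sequence of non-bipartite biregular graphs in $\mathscr G_3$ *non-degenerate* if $N\to\infty$, the quantities $N_i/N$, $k_i/N$ and $p_{ij}$ converge, and
$$\lim N_1/N>0,\qquad \lim N_2/N>0,\qquad \lim k_1/N>\lim k_2/N>0 .$$
To my knowledge, no such sequence was previously known. Put
$$\mathcal R=\{(a,b):\ 0<b<a\le1,\ \ b(a+b)<1<a(a+b)\}.$$

**Theorem 1.**

(a) *For every non-degenerate sequence there is $(a,b)\in\mathcal R$ such that*
$$(p_{11},p_{12},p_{22})\to(a^2,ab,b^2),\qquad \frac{N_1}{N_2}\to\frac{b\,(1-b(a+b))}{a\,(a(a+b)-1)}.\tag{1}$$

(b) *Every $(a,b)\in\mathcal R$ arises from a non-degenerate sequence, even from one with $\theta_1=-\theta_2$.*

In particular, the limiting degree ratio $a/b$ can be any real number greater than $1$.

The other three results are explicit constructions.

**Theorem 2.** *Let $q$ be a prime power, $d\ge1$ and $n=q^d$. There is a biregular graph in $\mathscr G_3$ on $(2q+1)n^2+n$ vertices, with degrees $n^2+qn(n+1)$ and $n^2+n(n+1)/q$, and with eigenvalues $n(qn+q+1)$, $n$ and $-n$.*

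The case $d=1$ has the parameters of Van Dam's affine family, and $d=2$ has those of the main theorem of [7]. The cases $d\ge3$ are new.

**Theorem 3.** *For $q=2$ and even $d\ge4$, the graph in Theorem 2 can be chosen to have coherent rank at least $n^2/64>N/400$. Hence the coherent rank is unbounded on $\mathscr G_3$.*

**Theorem 4.** *For $n=4^j$ with $j\ge1$, there is a biregular graph in $\mathscr G_3$ on $10n^2-n$ vertices, with degrees $6n^2+2n$ and $3n^2+n/2$, and with eigenvalues $4n^2+4n$, $2n$ and $-n$.*

For $n=4$, Theorem 4 realises the parameters of the $156$-vertex graph of [7] without a computer.

The constructions glue cells along mutually orthogonal spaces of functions. This idea is due to Wallis [13], Fon-Der-Flaass [5] and Muzychuk [10], and it also underlies [7]. Theorem 1(b) needs two new ingredients: gluing blocks of arbitrary dyadic density (Section 4), and a tiling theorem for $\mathbb F_2^d\setminus\{0\}$ (Section 5). The proof of the tiling theorem adapts Wilson's cyclotomic method [14], and the splitting and elimination scheme that Keevash uses to build absorbers [8].

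## 2. Proof of Theorem 1(a)

We use the following facts about a non-bipartite biregular graph in $\mathscr G_3$; see [3] and [2, Section 2 and Theorem 4.3].

* The eigenvalues are integers, with $\theta_1\ge1$ and $\theta_2\le-2$.
* The partition $\{V_1,V_2\}$ is equitable. Its quotient matrix $(p_{ij}N_j)$ has eigenvalues $\theta_0$ and one of $\theta_1,\theta_2$.
* There is a vector $\alpha$, with a constant value $\alpha_i$ on each $V_i$, such that
$$(A-\theta_1I)(A-\theta_2I)=\alpha\alpha^{\mathsf T}.\tag{2}$$
In particular, $k_1-\alpha_1^2=k_2-\alpha_2^2$.

We first show that $\theta_1,\theta_2=o(N)$. Suppose that along a subsequence one of them has absolute value at least $cN$, where $c>0$. Since $\operatorname{tr}A^2\le N^2$, its multiplicity is at most $c^{-2}$. If $\theta$ is the other one, then $A-\theta I$ has rank $\rho\le1+c^{-2}$. Its entries take at most three values, so it has at most $3^\rho$ distinct rows. But all $N$ rows are distinct, because the diagonal entry $-\theta$ is neither $0$ nor $1$. This contradicts $N\to\infty$.

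Hence the determinant $N_1N_2(p_{11}p_{22}-p_{12}^2)$ of the quotient matrix is $o(N^2)$. So $p_{ij}\to a_ia_j$ for some $a_1,a_2\in[0,1]$. Write $(a,b)=(a_1,a_2)$ and
$$\mu_i=\lim N_i/N,\qquad S=\mu_1a+\mu_2b,\qquad L=\mu_1a^2+\mu_2b^2.$$
Then $k_i/N\to Sa_i$, so $a>b>0$.

The mean entry of $A^2$ on $V_i\times V_i$ is $\sum_jN_jp_{ij}^2$. Averaging (2) over this block therefore gives $\alpha_i^2/N\to La_i^2$. Thus $Sa-La^2=Sb-Lb^2$, that is, $S=L(a+b)$. Equivalently,
$$\mu_1a\,(a(a+b)-1)=\mu_2b\,(1-b(a+b)).$$
If $a(a+b)\le1$, then the left side is nonpositive and the right side is positive, which is impossible. So both sides are positive. This gives $(a,b)\in\mathcal R$ and (1). $\square$

## 3. Gluing, and the explicit families

**Lemma 5.** *Let $n>0$ and $\epsilon\in\{1,-1\}$. Let the vertices of a graph be partitioned into cells $\Omega_i$, with weights $a_i>0$ taking exactly two values. Let $\mathbf a$ be the vector equal to $a_i$ on $\Omega_i$, and assume $|\mathbf a|^2+2\epsilon n>0$. Write the blocks of $A$ as*
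$$A_{ij}=\Big(a_ia_j+\frac{\epsilon n\,\delta_{ij}}{|\Omega_i|}\Big)J+R_{ij}.$$
*Suppose that for each $i$ the matrices $n^{-2}R_{ij}R_{ij}^{\mathsf T}$ are orthogonal projections whose sum over $j$ is $I-J/|\Omega_i|$.*

*Then the graph is biregular and lies in $\mathscr G_3$. Its eigenvalues are $|\mathbf a|^2+\epsilon n$, $n$ and $-n$, and its degrees are $n^2+(|\mathbf a|^2+2\epsilon n)a_i^2$.*

*Proof.* Orthogonal projections whose sum is a projection have mutually orthogonal ranges. So, for fixed $i$, the column spaces of the $R_{ij}$ are orthogonal to each other and to the constants.

Let $R=(R_{ij})$, a symmetric matrix, and let $E$ be the projection onto the vectors that are constant on cells. Then $ER=RE=0$, and $(R^2)_{jk}=\sum_iR_{ij}^{\mathsf T}R_{ik}=0$ for $j\ne k$. Hence $R^2=n^2(I-E)$.

It follows that $M=R+\epsilon nE$ satisfies $M^2=n^2I$ and $M\mathbf a=\epsilon n\mathbf a$. Since $A=\mathbf a\mathbf a^{\mathsf T}+M$, every eigenvalue of $A$ is one of the three listed, and
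$$A^2=n^2I+(|\mathbf a|^2+2\epsilon n)\,\mathbf a\mathbf a^{\mathsf T}.$$
This shows that the graph is connected, and it gives the degrees. A connected non-complete graph has at least three distinct eigenvalues, so all three occur. $\square$

### Proof of Theorem 2

Let $\Omega$ be a finite $\mathbb F_q$-space, and let $U$ be an $e$-dimensional subspace of its dual. The values of the forms in $U$ divide $\Omega$ into $q^e$ equal parts. Let $\Pi_U$ be the projection onto the zero-sum functions that are constant on these parts. Over $\mathbb C$, its range is spanned by the additive characters indexed by $U\setminus\{0\}$.

Given a second pair $\Omega',U'$ with $\dim U'=e$, we *join $\Omega$ and $\Omega'$ along $U,U'$* by matching their parts bijectively and joining matched parts completely. The resulting block is $q^{-e}J+R$, where
$$RR^{\mathsf T}=q^{-2e}|\Omega||\Omega'|\,\Pi_U.\tag{3}$$

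Put $c=(n-1)/(q-1)$ and $m=(q^2-q-1)c+2q+2$. Take $m$ *small* cells $\mathbb F_q^d$ of weight $1$, and $c$ *large* cells $\mathbb F_q^{d+2}$ of weight $1/q$.

In the dual of each small cell, assign the $c$ one-dimensional subspaces bijectively to the large cells.

In the dual of each large cell, choose $c-1$ two-dimensional subspaces that meet pairwise in $0$, and assign them bijectively to the other large cells. For $d=1$ there is nothing to choose. For $d\ge2$, identify the dual with $P\oplus\mathbb F_n$, where $P\subseteq\mathbb F_n$ is a two-dimensional $\mathbb F_q$-subspace. The $n\ge c-1$ subspaces $\{(x,\lambda x):x\in P\}$, with $\lambda\in\mathbb F_n$, meet pairwise in $0$, so a choice exists. Any choice leaves
$$(q^2c+q+1)-(q+1)(c-1)=m$$
one-dimensional subspaces uncovered. Assign these bijectively to the small cells.

Make each cell an independent set, and join distinct small cells completely. Join every other pair of distinct cells along the subspaces assigned to the pair. The scalar in (3) is $n^2$ for both small–large and large–large pairs. At each cell, the subspaces used partition the nonzero linear forms.

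So Lemma 5 applies with $\epsilon=-1$, where $R_{ij}=0$ if $i=j$ or if both cells are small. Finally,
$$|\mathbf a|^2=n(m+c)=n(qn+q+2),\qquad N=n(m+q^2c)=(2q+1)n^2+n,$$
which gives the stated parameters. $\square$

### Proof of Theorem 3

Let $q=2$ and $n=4^j$ with $j\ge2$, so that $c=n-1$. Regard each large cell as $\mathbb F_4^{j+1}$. Its nonzero $\mathbb F_4$-linear forms $\ell$, taken up to scalars, are the points of $\mathrm{PG}(j,4)$. Each point gives the two-dimensional $\mathbb F_2$-space $\{\operatorname{Tr}(\lambda\ell):\lambda\in\mathbb F_4\}$, whose parts are the four level sets of $\ell$. These spaces meet pairwise in $0$. So in the construction above, each large cell may use an arbitrary set $S$ of $n-2$ points.

We count common neighbours inside $V_2$, the union of the large cells.

* Vertices in different large cells have $(n-3)n/4$ of them.
* Distinct vertices $x,y$ in the same large cell have $n|S\cap H|$ of them, where $H$ is the hyperplane of forms vanishing on $x-y$. For fixed $x$, every hyperplane arises in this way.

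Fix a hyperplane $H_0$. It has $(n-1)/3$ points, there are $n$ points off it, and every other hyperplane contains $n/4$ of the latter. For $0\le t\le n/8-1$, let $S_t$ consist of $t$ points of $H_0$ and $n-2-t$ points off $H_0$. Every hyperplane other than $H_0$ meets $S_t$ in at least $n/4-t-2\ge t$ points. Thus, if $x$ lies in a cell that uses $S_t$, then
$$\min_{y\in V_2}\ \#\{z\in V_2: z\sim x,\ z\sim y\}=nt.\tag{4}$$
Use each of the $n/8$ sets $S_t$ in at least one large cell.

The diagonal basis matrices of the coherent closure partition the vertices into *fibres*, and $V_2$ is a union of fibres. So the closure contains the diagonal indicator matrix $D$ of $V_2$, and hence it contains $ADA$. In any matrix of the closure, two rows from the same fibre have the same multiset of entries on each fibre. Therefore the left side of (4) is constant on fibres, and there are at least $n/8$ fibres. Every ordered pair of fibres supports a basis matrix, so the rank is at least $n^2/64$. $\square$

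### Proof of Theorem 4

Rees [12] proved the following. If $6\mid v$ and $r_1,r_2\ge0$ satisfy $r_1+2r_2=v-1$, then $K_v$ decomposes into $r_1$ perfect matchings and $r_2$ triangle factors, unless $r_1=1$ and $v\in\{6,12\}$.

Apply this with $v=2(n-1)$, $r_1=(2n+7)/3$ and $r_2=(2n-8)/3$. There are $(4n-1)/3$ factors in all. So we can assign to the factors $F$ pairwise non-proportional nonzero linear forms $\ell_F$ on $\mathbb F_4^{j+1}$, using every form up to scalars. Below, $\psi$ ranges over the three nontrivial additive characters of $\mathbb F_4$.

Take a large cell $\Omega_i=\mathbb F_4^{j+1}$ for each vertex $i$ of $K_v$. For each perfect matching $F$ and each $\psi$, take a small cell $\mathbb F_2^{2j}$, and index its $n-1$ nontrivial characters $\chi_e$ by the edges $e\in F$. Cells are independent sets, and the edges are as follows.

* Distinct small cells are joined completely.
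* Vertices $x\in\Omega_i$ and $y\in\Omega_{i'}$ are adjacent when $\ell_F(x)=\ell_F(y)$, where $F$ is the factor containing $ii'$.
* A vertex $u$ of the small cell $(F,\psi)$ is adjacent to $x\in\Omega_i$ when $\chi_e(u)=\psi(\ell_F(x))$, where $i\in e\in F$.

Let $\mathbf a$ be $1$ on small cells and $\frac12$ on large cells. For each component $e$ (an edge or a triangle) of each factor $F$, and each $\psi$, define a vector $f_{e,\psi}$. It equals $\frac12\psi\circ\ell_F$ on the large cells of $e$. If $e$ is an edge, it also equals $\chi_e$ on the small cell $(F,\psi)$. It is zero elsewhere.

On every cell, each nontrivial character occurs in exactly one of these vectors. So they are orthogonal to each other and to $\mathbf a$, and each has squared norm $3n$. The orthogonality relations for characters give, block by block,
$$A+nI=\mathbf a\mathbf a^{\mathsf T}+\sum_{e,\psi}f_{e,\psi}f_{e,\psi}^{\mathsf T}.$$
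Here $N=n(2n+7)+8n(n-1)=10n^2-n$ and $|\mathbf a|^2=4n^2+5n$. Hence every eigenvalue is $4n^2+4n$, $2n$ or $-n$, and
$$(A-2nI)(A+nI)=(4n^2+2n)\,\mathbf a\mathbf a^{\mathsf T}.$$
As in Lemma 5, this gives connectedness, the degrees, and the occurrence of all three eigenvalues. $\square$

## 4. Blocks of arbitrary dyadic density

From now on, vector spaces are over $\mathbb F_2$ unless stated otherwise.

**Definition.** Let $r$ be a power of $2$ and let $0\le s\le r$ be an integer. We define *$(s,r)$-tiles* in a space $V$ recursively.

* For $r=1$, the only tile is the empty set.
* For $r\ge2$, put $s_0=\lfloor s/2\rfloor$ and $s_1=\lceil s/2\rceil$. Choose a nonzero *root* $z\in V$, and disjoint sets $T_0,T_1$ such that $T_i$ is an $(s_i,r/2)$-tile in $V/\langle z\rangle$. The tile is the preimage of $T_0\cup T_1$ in $V$, together with $z$ if $s$ is odd.

The following properties follow by induction on $r$.

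* Tiles consist of nonzero vectors.
* Tiles exist, with any prescribed root, in every space of sufficiently large dimension.
* An injective linear map of the ambient space sends tiles to tiles of the same type.
* The $(1,2^k)$-tiles are the sets $U\setminus\{0\}$ with $U$ a $k$-dimensional subspace. Any nonzero element of $U$ can serve as the root.
* An $(s,r)$-tile has $s(r-s)$ elements, because
$$2s_0(\tfrac r2-s_0)+2s_1(\tfrac r2-s_1)+(s_1-s_0)^2=s(r-s).$$

For a finite space $\Omega$ and $T\subseteq\Omega^*$, let $\Pi_T$ be the projection of $\mathbb R^\Omega$ onto the span of the characters $(-1)^\ell$ with $\ell\in T$.

**Lemma 6.** *Let $|\Omega|=|\Omega'|=nr$, and let $T$ and $T'$ be $(s,r)$-tiles in $\Omega^*$ and $\Omega'^*$. There is an $\Omega\times\Omega'$ matrix $B=\frac srJ+R$ with entries in $\{0,1\}$ such that*
$$RR^{\mathsf T}=n^2\Pi_T,\qquad R^{\mathsf T}R=n^2\Pi_{T'}.$$
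*If $\Omega=\Omega'$ and $T=T'$, then $B$ can be chosen symmetric, and also with zero diagonal when $s<r$.*

*Proof.* For $r=1$, take $B=sJ$.

For $r\ge2$, let $z,z'$ be the roots. Identify $\Omega$ with $\ker z\times\mathbb F_2$, so that $(\ker z)^*=\Omega^*/\langle z\rangle$, and do the same for $\Omega'$. Induction gives $\ker z\times\ker z'$ matrices $B_i=\frac{2s_i}rJ+R_i$ for the pairs $T_i,T_i'$. Put
$$B=\begin{pmatrix}B_0&B_1\\B_1&B_0\end{pmatrix}.$$
Split the functions on $\Omega$ and on $\Omega'$ into even functions $(f,f)$ and odd functions $(f,-f)$. With respect to this splitting,
$$R=(R_0+R_1)\ \oplus\ \Big(R_0-R_1+\frac{2(s_0-s_1)}rJ\Big).$$

The matrices $R_0,R_1,J$ have mutually orthogonal column spaces and mutually orthogonal row spaces, because the subtiles are disjoint and avoid $0$. Here $J$ has order $nr/2$, so the only nonzero singular value of $\frac2rJ$ is $n$. Each element of $T_0\cup T_1$ lifts to one even and one odd character, and $z$ corresponds to the odd function $(\mathbf1,-\mathbf1)$. This proves the first identity, and the second is symmetric.

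For the last assertion, make the same choices on both sides. Then $B_0$ and $B_1$ are symmetric by induction. If $s<r$ then $s_0<r/2$, so $B_0$ has zero diagonal. $\square$

## 5. A tiling theorem

Fix a power $r$ of $2$ and distinct integers $s,s'$ with
$$s\equiv3\pmod4,\qquad 0<s<r-1,\qquad 0<s'<r.$$
We call $(s,r)$-tiles and $(s',r)$-tiles *ordinary* tiles, of the first and second kind respectively. We call $(s+1,r)$-tiles *special*. Denote the three sizes by $t,t',t_*$, and put $g=\gcd(t,t')$. Both $t$ and $g$ are odd.

**Theorem 7.** *Let $\eta>0$. Let $d_0$ be sufficiently large, with $2^{d_0}-1\equiv t_*\pmod g$. Let $d=jd_0$, where $j\equiv1\pmod{g\varphi(g)}$ is sufficiently large in terms of $d_0$, and $\varphi$ is Euler's function. Suppose that the integers $x,y\ge\eta2^d$ satisfy*
$$xt+yt'+t_*=2^d-1.$$
*Then $\mathbb F_2^d\setminus\{0\}$ can be partitioned into one special tile, $x$ ordinary tiles of the first kind and $y$ ordinary tiles of the second kind.*

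If $T\subseteq W$ and $T'\subseteq W'$ are tiles, their *grid* is the set $\{p\otimes p':p\in T,\ p'\in T'\}\subseteq W\otimes W'$. Over $\mathbb F_2$ these $|T||T'|$ tensors are distinct. So the grid can be partitioned into $|T'|$ copies of $T$, and also into $|T|$ copies of $T'$.

### 5.1. Invariants

Let $V$ be infinite-dimensional. For $\psi:V\setminus\{0\}\to\mathbb Q/\mathbb Z$, write $\psi(T)=\sum_{p\in T}\psi(p)$. Call $\psi$ *$(\sigma,\rho)$-constant* if $\psi(T)$ is the same for all $(\sigma,\rho)$-tiles $T$.

**Lemma 8.** *If $\psi$ is $(s,r)$-constant and $(s',r)$-constant, then there is $c\in\mathbb Q/\mathbb Z$ such that $\psi(T)=|T|c$ for every ordinary or special tile $T$.*

*Proof.* We use two observations, valid for tiles of any type.

(G) Suppose a function has the constant sum $C$ on tiles of the type of $T$, and the constant sum $C'$ on tiles of the type of $T'$. Summing over a grid gives $|T'|C=|T|C'$.

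(D) For $z\ne0$, define $\psi_z(p+\langle z\rangle)=\psi(p)+\psi(p+z)$ on the nonzero elements of $V/\langle z\rangle$. If $\psi$ is $(\sigma,\rho)$-constant with $\rho\ge2$, then $\psi_z$ is both $(\lfloor\sigma/2\rfloor,\rho/2)$-constant and $(\lceil\sigma/2\rceil,\rho/2)$-constant. Indeed, any two tiles of one of these types are disjoint from a common tile of the other type.

We may treat the odd-order component and the $2$-primary component of $\psi$ separately.

*Odd-order component.* We show by induction on $\rho$ that a $(\sigma,\rho)$-constant function with $0<\sigma<\rho$ is constant. For $\rho=2$, the tiles are the singletons.

For $\rho\ge4$, one of $\lfloor\sigma/2\rfloor,\lceil\sigma/2\rceil$ lies strictly between $0$ and $\rho/2$. By (D) and induction, every $\psi_z$ is constant. Take independent vectors $p_1,p_2,p_3$, and put $p_4=p_1+p_2+p_3$. Then
$$\psi(p_1)+\psi(p_3)=\psi(p_2)+\psi(p_4),\qquad \psi(p_1)+\psi(p_4)=\psi(p_2)+\psi(p_3).$$
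Adding gives $2\psi(p_1)=2\psi(p_2)$, so $\psi(p_1)=\psi(p_2)$.

*$2$-primary component.* Here multiplication by an odd integer is bijective. After subtracting a constant from $\psi$, we may assume that its sum on every $(s,r)$-tile is $0$. By (G), the same then holds for $(s',r)$-tiles. It remains to treat special tiles.

**Claim.** *Let $\rho\ge2$ and let $\sigma$ be odd. A $2$-primary function with sum $0$ on all $(\sigma,\rho)$-tiles has sum $0$ on all $(1,\rho)$-tiles.*

We use induction on $\rho$, the case $\rho=2$ being trivial. Let $\rho\ge4$, and call the function $\psi$. Exactly one of $\lfloor\sigma/2\rfloor,\lceil\sigma/2\rceil$ is odd, and the corresponding subtiles have odd size. By (D), there is a constant $c_z$ such that $\psi_z-c_z$ has sum $0$ on these subtiles. By (D) and (G), it has sum $0$ on the other type of subtile too. By induction, it has sum $0$ on $(1,\rho/2)$-tiles.

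Evaluating $\psi$ on a $(\sigma,\rho)$-tile with root $z$ gives
$$\psi(z)+\tfrac12\big(\sigma(\rho-\sigma)-1\big)c_z=0.$$
Hence, for every subspace $U\ni z$ of size $\rho$,
$$\psi(U\setminus\{0\})=\psi(z)+\big(\tfrac\rho2-1\big)c_z=-\tfrac{\sigma-1}2\,(\rho-\sigma-1)\,c_z.\tag{5}$$
So two subspaces of size $\rho$ that share a nonzero vector have the same sum. Since $\rho\ge4$, any two such subspaces both meet a third nontrivially. Thus $\psi$ is $(1,\rho)$-constant, and the constant is $0$ by (G), because $\sigma(\rho-\sigma)$ is odd. This proves the claim.

Now take $(\sigma,\rho)=(s,r)$. Since $(s-1)/2$ is odd, the claim and (5) give $(r-s-1)c_z=0$. A special tile $T$ with root $z$ does not contain $z$, and both its subtiles have type $(\lceil s/2\rceil,r/2)$. Therefore
$$\psi(T)=\tfrac12t_*\,c_z=\tfrac{s+1}2\,(r-s-1)\,c_z=0.\qquad\square$$

### 5.2. Absorbers

**Lemma 9.** *Let $X$ be a disjoint union of special tiles, possibly empty, in a finite space $W_0$. Let $x,y$ be integers with $|X|=xt+yt'$. Then there are a finite space $W\supseteq W_0$ and a set $Y\subseteq W\setminus W_0$ such that both $Y$ and $Y\cup X$ have partitions into ordinary tiles. Moreover, the partition of $Y\cup X$ has $x$ more tiles of the first kind and $y$ more tiles of the second kind than the partition of $Y$.*

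*Proof.* Embed $W_0$ in $V$. In the free abelian group $\mathbb Z^{(V\setminus\{0\})}\oplus\mathbb Z^2$, let $\Lambda$ be the subgroup generated by the elements $(\mathbf1_T,1,0)$ and $(\mathbf1_{T'},0,1)$, where $T$ and $T'$ run over the ordinary tiles of the first and second kind.

By Lemma 8, every homomorphism to $\mathbb Q/\mathbb Z$ that vanishes on $\Lambda$ sends $(\mathbf1_X,x,y)$ to $(|X|-xt-yt')c=0$. Homomorphisms to $\mathbb Q/\mathbb Z$ separate the elements of any abelian group, so $(\mathbf1_X,x,y)\in\Lambda$.

Thus there is a finite family of ordinary tiles, each with a sign, whose signed sum is $\mathbf1_X$ and whose net numbers of the two kinds are $x$ and $y$. Let $W_1\supseteq W_0$ be a finite space in which all of them are tiles. We modify the family in two steps, preserving its signed sum. Each space attached below is independent of everything constructed earlier, apart from the stated identifications.

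*Splitting.* For each member $T$ of the family, choose $p_0\in T$. Attach a new copy of $W_1\otimes W_1$, identifying $w\otimes p_0$ with $w$ for all $w\in W_1$. Replace $T$ using
$$\mathbf1_T=\sum_{w\in T}\mathbf1_{w\otimes T}-\sum_{p\in T\setminus\{p_0\}}\mathbf1_{T\otimes p}.$$
The net numbers do not change. Now every tile contains at most one point of $W_1$, and

$(*)$ each point outside $W_1$ lies either in no tile, or in exactly one positive and exactly one negative tile.

*Elimination.* At each $w\in W_1$, the positive tiles outnumber the negative tiles by $\mathbf1_X(w)$. Pair the negative tiles through $w$ with distinct positive tiles through $w$.

Consider a pair consisting of a positive tile $P$ and a negative tile $Q$. They come from different copies of $W_1\otimes W_1$. So they are tiles in spaces $W_P,W_Q$, each a copy of $w\otimes W_1$, with $W_P\cap W_Q=\langle w\rangle$. Attach a new copy of $W_P\otimes W_Q$, identifying $p\otimes w$ with $p\in W_P$ and $w\otimes p'$ with $p'\in W_Q$. Replace the pair using
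$$\mathbf1_P-\mathbf1_Q=\sum_{p\in P\setminus\{w\}}\mathbf1_{p\otimes Q}-\sum_{p'\in Q\setminus\{w\}}\mathbf1_{P\otimes p'}.$$
The new tiles avoid $W_1$, and $(*)$ still holds.

After all pairs have been replaced, the net numbers have changed by an integer multiple of $(t',-t)$. Restore them by adding grids on new coordinates, each with one of its two partitions taken positively and the other negatively.

Now the negative tiles are disjoint and avoid $W_1$. If $Y$ is their union, then the positive tiles partition $Y\cup X$. $\square$

### 5.3. Proof of Theorem 7

We use the following standard consequence of Weil's bound for multiplicative character sums [9, Theorem 5.41].

(W) Fix $e$. Let $F$ be a finite field with $e\mid |F|-1$, let $\rho_1,\dots,\rho_e\in F$ be distinct, and let $C_1,\dots,C_e$ be cosets of the subgroup of index $e$ in $F^*$. Then the number of $\xi\in F$ with $\xi+\rho_i\in C_i$ for all $i$ is $e^{-e}|F|+O_e(|F|^{1/2})$.

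*Step 1: a base configuration.* Let $E$ be a special tile in a finite space $U$. Let $W_0=U_0\oplus\dots\oplus U_{g-1}$ be a sum of $g$ copies of $U$. Write $u_i$ and $E_i$ for the copies in $U_i$ of $u\in U$ and of $E$.

The set $X=E_0\cup\dots\cup E_{g-1}$ has size $gt_*$, which is an integer combination of $t$ and $t'$. By Lemma 9, there is a set $Y$, disjoint from $W_0$, such that both $Y$ and $Y\cup X$ have partitions into ordinary tiles.

On new coordinates, apply Lemma 9 to the empty set. This gives a set $Y'$ with two partitions into ordinary tiles. The second partition has $t'/g$ more tiles of the first kind, and $t/g$ fewer of the second kind, than the first partition.

Put $e=2^{d_0}-1$. The number $e-t_*-|Y|-|Y'|$ is a large multiple of $g$. So it equals $\gamma tt'+x_1t+y_1t'$ for some integers $\gamma\ge0$, $0\le x_1<t'$ and $0\le y_1<t$. On new coordinates, add $x_1$ tiles of the first kind, $y_1$ tiles of the second kind, and $\gamma$ grids, each formed from one tile of each kind.

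Together with $E_0$, $Y$ and $Y'$, these form a set $Z$ of exactly $e$ nonzero vectors in a finite space $W$, and $Z\cap W_0=E_0$. At most $C=t_*+|Y|+|Y'|+2tt'$ points of $Z$ lie outside the $\gamma$ grids. Since $C$ does not depend on $d_0$, we may assume $C<\eta e$.

*Step 2: embedding in a field.* Let $F=\mathbb F_{2^d}$ and $M=(2^d-1)/e$, and let $h\in F^*$ have order $M$. The powers $2^{id_0}$ are periodic modulo $g$, with period dividing $\varphi(g)$. Since $g\varphi(g)\mid j-1$,
$$M=1+\sum_{i=1}^{j-1}2^{id_0}\equiv1\pmod g .$$
For large $j$ we have $M\ge2^g$, so $1,h,\dots,h^{g-1}$ are linearly independent over $\mathbb F_2$.

Let $\Phi$ be the $F$-space of $\mathbb F_2$-linear maps $\phi:W\to F$ satisfying $\phi(u_i)=h^i\phi(u_0)$ for all $u\in U$ and all $i$. As coordinates on $\Phi$, take the values of $\phi$ on a basis of $U_0$ and on a basis of a complement of $W_0$ in $W$. For $w\in W$, let $L_w$ be the $F$-linear form $\phi\mapsto\phi(w)$. The independence of the powers of $h$ shows that $w\mapsto L_w$ is injective.

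The forms $L_w$ with $w\in Z$ are pairwise non-proportional. To see this, note that for $w\notin W_0$ the coefficients of $L_w$ on the complement form a nonzero vector over $\mathbb F_2$. For $w\in E_0$, those coefficients vanish and the others form a nonzero vector over $\mathbb F_2$. So a proportionality factor would have to be $1$.

For large $F$, a bounded number of hyperplanes cannot cover $\Phi$. We can therefore choose an injective $\phi_1\in\Phi$, and then $\phi_0\in\Phi$ such that the ratios $\phi_0(w)/\phi_1(w)$, for $w\in Z$, are distinct. Consider $\phi=\xi\phi_1+\phi_0$ with $\xi\in F$. This map is injective for all but at most $|W|$ values of $\xi$. By (W), for large $j$ we can choose $\xi$ so that $\phi$ is injective and $\phi(Z)$ meets each coset of $\langle h\rangle$ exactly once. Then
$$F^*=\bigsqcup_{i=0}^{M-1}h^i\phi(Z).$$
Each map $h^i\phi$ is injective and $\mathbb F_2$-linear, so it preserves tiles.

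*Step 3: absorbing all but one special tile.* For $i=1,\,g+1,\,2g+1,\dots,M-g$, the set
$$h^i\phi(Y)\ \cup\ \bigcup_{l=0}^{g-1}h^{i+l}\phi(E_0)=h^i\phi(Y\cup X)$$
has a partition into ordinary tiles. Partition the remaining copies of $Y$ on their own. Then $F^*\setminus\phi(E_0)$ is divided into $\gamma M$ grids, $M$ copies of $Y'$, and ordinary tiles. At most $CM<\eta2^d$ points lie outside the grids.

*Step 4: adjusting the numbers.* Initially, cut every grid into tiles of the second kind, and use the first partition of every copy of $Y'$. The resulting numbers $x_0,y_0$ of ordinary tiles satisfy
$$x_0\le CM<x,\qquad y_0\le CM+\gamma Mt,\qquad (x-x_0)t=(y_0-y)t'.$$
So $x-x_0$ is a positive multiple of $t'/g$. Write $x-x_0=\lambda t'+\lambda't'/g$, with $\lambda\ge0$ and $0\le\lambda'<g\le M$. Then $y=y_0-\lambda t-\lambda't/g$, and $y>CM$ forces $\lambda<\gamma M$. Switching to the other partition in $\lambda$ grids and in $\lambda'$ copies of $Y'$ gives the required numbers. $\square$

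## 6. Proof of Theorem 1(b)

The limits in (1) are continuous in $(a,b)\in\mathcal R$, and $k_i=\sum_jp_{ij}N_j$. By a diagonal argument, it therefore suffices to treat a dense subset of $\mathcal R$.

*Choice of densities.* Let $u>v$ be coprime odd positive integers, and write $u-v=2^fw$ with $w$ odd. Choose a number $G=2^h-1$, with $h\ge2$, that is divisible by $3uvw$. Put
$$\delta=9^iG,\qquad r=2^k,\qquad (a,b)=\sqrt{\delta/r}\,(u,v).$$
The ratios $u/v$ are dense in $(1,\infty)$. For fixed $u,v,G$, the numbers $\delta/r$ with $i,k$ arbitrarily large are dense in $(0,\infty)$, because $\log9/\log2$ is irrational. So it suffices to treat points $(a,b)\in\mathcal R$ of this form with $k\ge f$ and $\delta u^2+1<r$. Fix such a point, and put
$$s_{11}=\delta u^2,\qquad s_{12}=s_{21}=\delta uv,\qquad s_{22}=\delta v^2 .$$
Since $G\equiv3\pmod4$, we have $s_{11}\equiv s_{22}\equiv3\pmod4$.

*Numbers of cells.* We look for powers $n=2^\nu$ for which
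$$D=\frac{n-1}{\delta uv},\qquad m_1=\frac{(r-\delta v(u+v))D-2}{\delta u(u-v)},\qquad m_2=\frac{(\delta u(u+v)-r)D+2}{\delta v(u-v)}$$
are integers. Consider the congruences
$$(r-\delta v(u+v))D\equiv2\pmod{\delta uw},\qquad (r-\delta u(u+v))D\equiv2\pmod{\delta vw}.$$
Every prime dividing a modulus is odd and divides $\delta$, so both coefficients are units. They are congruent modulo $\delta w$, the greatest common divisor of the moduli. Hence there is a common solution $D_0$ modulo $\delta uvw$.

Since $G$ is odd, $2^h=1+G$ has order $G^{l-1}$ modulo $G^l$ for every $l\ge1$. So its powers give every residue modulo $G^l$ that is $1$ modulo $G$. The number $\delta^2u^2v^2w$ divides a power of $G$. Therefore
$$2^\nu\equiv1+\delta uvD_0\pmod{\delta^2u^2v^2w}$$
holds for all $\nu$ in an infinite arithmetic progression $\mathcal P$, with difference $\tau$ say. For these $\nu$, the number $D$ is an integer satisfying both congruences.

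If also $\nu\ge f$, then modulo $2^f$ we have $r\equiv0$, $u\equiv v$ and $\delta uvD\equiv-1$. So the numerators of $m_1$ and $m_2$ are divisible by $2^f$. Thus $m_1$ and $m_2$ are integers for all large $\nu\in\mathcal P$.

The condition $(a,b)\in\mathcal R$ gives $\delta v(u+v)<r<\delta u(u+v)$. Hence $m_1/n$ and $m_2/n$ have positive limits. Fix $\eta>0$ such that $m_1-1$ and $m_2-1$ are at least $\eta nr$ for all large $n$.

*The counting identity.* The definitions give
$$m_1u+m_2v=(u+v)D,\qquad \delta(m_1u^2+m_2v^2)=rD-2 .$$
Consequently
$$\sum_{l=1}^2m_ls_{1l}(r-s_{1l})=r\delta u(u+v)D-\delta u^2(rD-2)=r(n-1)+2s_{11}.$$
In the same way, $\sum_lm_ls_{2l}(r-s_{2l})=r(n-1)+2s_{22}$. Replacing $s$ by $s+1$ adds $r-2s-1$ to $s(r-s)$. So for $\{i,l\}=\{1,2\}$,
$$(m_i-1)\,s_{ii}(r-s_{ii})+m_l\,s_{12}(r-s_{12})+(s_{ii}+1)(r-s_{ii}-1)=nr-1.\tag{6}$$

*The tilings.* We apply Theorem 7 twice, with $(s,s')=(s_{11},s_{12})$ and with $(s,s')=(s_{22},s_{12})$. Take $d_0=\nu_0+k$ for a large $\nu_0\in\mathcal P$. By (6), the congruence required of $d_0$ holds in both cases. Let $j$ be large and congruent to $1$ modulo $\tau$ and modulo both values of $g\varphi(g)$. Put $d=jd_0$ and $\nu=d-k$. Then $\nu\in\mathcal P$, and $2^d=nr$ for $n=2^\nu$.

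By (6) and Theorem 7, for $\{i,l\}=\{1,2\}$ the set $\mathbb F_2^d\setminus\{0\}$ has a partition into

* one $(s_{ii}+1,r)$-tile,
* $m_i-1$ tiles of type $(s_{ii},r)$, and
* $m_l$ tiles of type $(s_{12},r)$.

*The graph.* Take $m_1$ cells of class $1$ and weight $a$, and $m_2$ cells of class $2$ and weight $b$. Each cell is a copy of $\mathbb F_2^d$. Partition the nonzero linear forms on each cell of class $i$ as above. Assign the special tile to the cell itself, the $(s_{ii},r)$-tiles bijectively to the other cells of its class, and the $(s_{12},r)$-tiles bijectively to the cells of the other class.

For each unordered pair of distinct cells, apply Lemma 6 to the two tiles assigned to the pair, and use the resulting matrix and its transpose as blocks of $A$. For each single cell, use the symmetric block with zero diagonal that Lemma 6 gives for its special tile. This defines a simple graph.

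The block between two distinct cells has density equal to the product of their weights. The diagonal block of a cell $\Omega$ has density equal to the square of its weight plus $1/r=n/|\Omega|$. At each cell, the projections $\Pi_T$ sum to $I-J/|\Omega|$, because the tiles partition the nonzero forms.

Lemma 5 with $\epsilon=1$ now gives a biregular graph in $\mathscr G_3$ with eigenvalues
$$n(rD-1),\qquad n,\qquad -n .$$
It is not bipartite, since $\theta_0>-\theta_2$. It has $N_i=m_inr$, $p_{12}=ab$ and $p_{ii}=s_{ii}/r+1/(rm_i)$. Letting $j\to\infty$ gives a non-degenerate sequence with limit $(a,b)$. $\square$

## 7. Scope

Theorem 1(b) is an asymptotic existence result, and the orders it produces are very large. It does not settle the small open parameter sets listed in [7]. All graphs constructed here have two degrees, so de Caen's question, whether a graph in $\mathscr G_3$ can have more than three degrees (see [6]), is not addressed.
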